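# Efficient volatility estimation with jumps of infinite variation and unknown form: the gain from random sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrated volatility of an Itô semimartingale is to be estimated from about $n$ observations on a fixed interval. On a regular grid the rate $\sqrt n$ is known to be out of reach once the jump activity $r$ exceeds $1$, unless the small jumps have a special form, such as a stable one. We show that this barrier comes from the regularity of the grid. With Poisson observation times, a bias-corrected truncated quadratic variation satisfies a feasible central limit theorem with rate $\sqrt n$ and efficient variance for every $r<4/3$, whatever the shape of the Lévy measure. More generally, if a duration is shorter than $x/n$ with probability of order $x^\kappa$, the minimax risk is exactly of order
$$n^{-1/2}\vee(\log n/n)^{(1+\kappa)(2-r)/(2+2\kappa-r)}.$$
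Hence $\sqrt n$ is attainable if and only if $r<(2+2\kappa)/(1+2\kappa)$, a range which covers any $r<2$ when $\kappa$ is small.

## 1 Introduction

This paper is about the estimation of the integrated volatility when the jumps have infinite variation and nothing is known about their form. A one-dimensional Itô semimartingale
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sqrt{c_s}\,dW_s+\text{jumps}$$
is observed at about $n$ times in $[0,1]$, and the target is $IV:=\int_0^1c_s\,ds$. We say that the jumps have activity at most $r$ if the spot Lévy measures integrate $|x|^r\wedge1$, boundedly in time.

Consider first the regular grid $i/n$. The standard estimator is Mancini's truncated quadratic variation [17], which sums the squares of the increments below a threshold $n^{-\beta}$. It has rate $\sqrt n$ and the efficient variance $2\int_0^1c_s^2ds$ provided that
$$\frac1{2(2-r)}<\beta<\frac12,\tag{1}$$
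see Jacod [10]. This requires $r<1$. For more active jumps, those below the threshold create a bias which dominates the statistical error (Mancini [18]).

The bias can be removed when the small jumps resemble those of an $\alpha$-stable process. Amorino and Gloter [2] compute it explicitly for symmetric jumps and cancel it when $\alpha$ is known. For $\alpha<4/3$ their remainder is $o_{\mathbb P}(n^{-1/2+\epsilon})$. Boniece, Figueroa-López and Han [4] obtain an efficient central limit theorem for unknown $\alpha<8/5$, $\alpha\ne1$. Jacod and Todorov [13, 14] reach the optimal rate with local characteristic functions, and Mies [19] treats Lévy processes with several stable components. All these methods use a power law to infer the contribution of the invisible jumps from that of the visible ones.

Some such assumption is needed on the regular grid. Jacod and Reiß [12] proved that for $r>1$ no estimator is uniformly better than $(n\log n)^{-(2-r)/2}$, even among Lévy processes. Liu [16] raised this bound to $n^{-(2-r)/2}$ for general Itô semimartingales.

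Transactions, however, do not occur on a regular grid. We show that **random sampling moves the barrier, and we determine exactly where**. Suppose that a duration is shorter than $x/n$ with probability of order $x^\kappa$. Poisson sampling has $\kappa=1$, and for gamma or Weibull durations $\kappa$ is the shape parameter. Put
$$r^*:=\frac{2+2\kappa}{1+2\kappa},\qquad \mu:=\frac{(1+\kappa)(2-r)}{2+2\kappa-r},\qquad \rho_n:=\frac1{\sqrt n}\vee\Big(\frac{\log n}{n}\Big)^{\mu}.\tag{2}$$
Note that $\mu>1/2$ if and only if $r<r^*$. Our results are the following.

- For $r<r^*$, a corrected truncated quadratic variation is efficient in rate and variance (Theorem 1). No self-similarity, symmetry or density is required of the Lévy measure, and no index is estimated. Condition (1) is replaced by the same condition with $r/r^*$ in place of $r$.
- The minimax risk is of order $\rho_n$, logarithm included, for all $r\in[1,2)$ and $\kappa>0$ (Theorem 2). For $r=3/2$, say, the exponent $1/4$ of the regular grid becomes $2/5$ under Poisson sampling and $1/2$ when $\kappa<1/2$.
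- Under Poisson sampling with symmetric jumps and $r\ne4/3$, the same rate holds with no regularity in time of the volatility or of the jump measure (Theorem 3).
- For every $r<2$, adding $o(n)$ well-placed observations to the regular grid restores efficiency (Corollary 2).

The mechanism is simple. A jump of size $\varepsilon$ stands out from the Brownian part when it falls in an interval shorter than $\varepsilon^2/\log n$. Such intervals cover a fraction $\pi\approx(n\varepsilon^2/\log n)^{1+\kappa}$ of the time. We therefore see a random sample of the jumps far below the usual threshold, and we can estimate their total contribution by giving each the weight $1/\pi$. There are at most about $\varepsilon^{-r}$ jumps of size $\varepsilon$, so the sample runs out when $\pi\varepsilon^{-r}\approx1$. The remaining jumps contribute $\varepsilon^{2-r}=(\log n/n)^\mu$.

Random sampling has been studied for continuous processes in [1, 8], and together with stable-like jumps in [14]. The closest precedent we know for a gain in rate is in the low-frequency, long-horizon setting. There Belomestny and Trabs [3] show that the rate for the diffusion matrix of a Lévy process depends on the law of the sampling intervals; see also Kappus [15].

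Our construction borrows several classical devices: inverse probability weighting [9], multilevel telescoping [7], small-time expansion in powers of the generator (see [6]), Richardson extrapolation (suggested for this problem in [2]) and the combination of two time scales [20]. The lower bound trades Gaussian variance against small jumps, as in [12].

Throughout, the observation times are independent of $X$ and there is no microstructure noise. The second restriction matters, because the shortest intervals are the most exposed to noise.

Section 2 gives the assumptions. Section 3 defines the estimator and states the main results, and Section 4 specializes them to two sampling schemes. Section 5 states the propositions from which the main results are derived in Section 6. These propositions are proved in Section 7, and two lemmas in the Appendix.

## 2 Model, assumptions

Fix an even $C^\infty$ function $\varphi$ with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\tau(x)=x\varphi(x)$, and write $F(\psi)=\int\psi\,dF$.

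On $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, let $X$ be an Itô semimartingale with continuous martingale part $\int\sqrt{c_s}\,dW_s$. Its spot characteristics relative to $\tau$ are $(b_t+G_t(\tau),\,c_t,\,F_t+G_t)$, where $F_t$ and $G_t$ are adapted random Lévy measures. The measure $G_t$ describes an optional component of finite variation. The generator at time $t$ is $\mathcal L_t+\mathcal G_t$, where
$$\mathcal L_tu(y)=b_tu'(y)+\frac{c_t}2u''(y)+\int[u(y+x)-u(y)-u'(y)\tau(x)]\,F_t(dx),$$
$$\mathcal G_tu(y)=\int[u(y+x)-u(y)]\,G_t(dx).$$

The observation times are $T_0=0$ and $T_i=(\xi_1+\dots+\xi_i)/n$. The variables $\xi_i>0$ may depend on $n$ and are independent of $\mathcal F$. With $N=\max\{i:T_i\le1\}$, we observe $(T_i,X_{T_i})_{i\le N}$. We set $\Delta_i=T_i-T_{i-1}$ and $\Delta X_i=X_{T_i}-X_{T_{i-1}}$.

### 2.1 Assumptions

Fix $A\ge1$, $r\in[1,2)$ and $r'\in[r/2,1)$. For $\psi\in C^1$, let $\|\psi\|_{(r)}$ be the least $M$ such that
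$$|\psi(x)|\le M(|x|^r\wedge1),\qquad|\psi'(x)|\le M(|x|^{r-1}\wedge1).$$
Let $\|F-F'\|^*=\sup\{|F(\psi)-F'(\psi)|:\|\psi\|_{(r)}\le1\}$. We write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

**A1.** For all $t$, $\ |b_t|+c_t+\int(|x|^r\wedge1)F_t(dx)+\int(|x|^{r'}\wedge1)G_t(dx)\le A$.

**A2.** For all $s<t$,
$$\mathbb E|b_t-b_s|^2+\mathbb E|c_t-c_s|^2\le A(t-s),\quad |\mathbb E_s[c_t-c_s]|\le A(t-s),\quad \mathbb E\|F_t-F_s\|^*\le A\sqrt{t-s}.$$

**A3 (Durations).** The $\xi_i$ are adapted to a filtration $(\mathcal H_i)$. There are $\kappa>0$ and constants $K,K_p$, independent of $n$ and $i$, such that for $x\in(0,1]$ and $p\ge1$
$$K^{-1}x^\kappa\le\mathbb P(\xi_i\le x\mid\mathcal H_{i-1})\le Kx^\kappa,\qquad\mathbb E[\xi_i^p\mid\mathcal H_{i-1}]\le K_p.$$

**A4 (Local intensity).** There is a continuous function $\lambda:[0,1]\to(0,\infty)$ such that, for every $\eta\in(0,1)$ and $\ell=n^{-\eta}$,
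$$\sup_{t\le1-\ell}\Big|\frac{\#\{i:t<T_i\le t+\ell\}}{n\ell}-\lambda(t)\Big|\xrightarrow{\mathbb P}0.$$

We denote by $\mathcal S$ the class of processes satisfying A1 and A2. It contains every Lévy process satisfying A1.

After the usual localization, A1 and A2 also hold for
$$dX_t=b_tdt+\sigma_tdW_t+\gamma_{t-}dL_t.$$
Here $b,\sigma,\gamma$ are Itô semimartingales with locally bounded characteristics, and $L$ is *any* pure-jump Lévy process whose Lévy measure integrates $|z|^r\wedge1$. Indeed, once $\gamma$ and the jumps of $L$ are bounded, the mean value theorem gives $\|F_t-F_s\|^*\le C|\gamma_t-\gamma_s|$. The model of [2] is covered in this way for every $r>\alpha$.

A3 holds with $\kappa=1$ for any point process whose stochastic intensity stays between two positive multiples of $n$. It holds for i.i.d. gamma or Weibull durations of shape $\kappa$. It still holds when these are multiplied by a predictable factor bounded above and below, as in bounded versions of the duration models of [5]. A4 serves only to identify the asymptotic variance. It holds for the renewal schemes just mentioned, with $\lambda=1/\mathbb E\xi_1$, and for a Poisson process of intensity $n\lambda(t)$.

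In the sequel $C$ is a constant which may change from line to line. It does not depend on $n$, on the indices $i,j$, or on the process within its class. All estimates are for $n$ large, and $\|\cdot\|_p$ is the $L^p$ norm.

For a finite union of intervals $S$, we write $|S|$ for its length and $X(S)=\int_SdX$. We call a pair $(d,\varepsilon)$ *separated* if
$$0<\varepsilon\le1/e\qquad\text{and}\qquad16A\,d\log(1/\varepsilon)\le\varepsilon^2.$$
This implies $d\le\varepsilon^2$. The following moment inequalities are proved in the Appendix.

**Lemma 1.** *Suppose that A1 holds. Let $S$ be deterministic with $|S|=d$, and let $(d,\varepsilon)$ be separated. Then:*

1. *$\mathbb P(|X(S)|>\varepsilon)\le Cd\varepsilon^{-r}$ and $\mathbb E[X(S)^2\wedge\varepsilon^2]\le Cd$.*
2. *With $Z=\int_S\sqrt{c_s}\,dW_s$ and $y=\varepsilon^{4-r}/d$,*
$$\mathbb E\big|X(S)^2\varphi(X(S)/\varepsilon)-Z^2\big|^2\le Cd^2(y+\sqrt y).$$

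## 3 Setting and main results

A *tuning* consists of an integer $m\ge1$, a number $\theta\in(0,1]$, a threshold $\varepsilon_0>0$ and a depth $J\in\mathbb N\cup\{\infty\}$. We set
$$h_j=\frac{2^{-j}}n,\qquad\varepsilon_j=2^{-\theta j}\varepsilon_0,\qquad H=\frac{\varepsilon_0}{\sqrt n},\qquad f_j(x)=x^2\varphi(x/\varepsilon_j),\qquad g_j=f_{j-1}-f_j.$$
The main bias of the quadratic variation truncated at $\varepsilon_0$ is $\int_0^1F_s(f_0)ds$. We split it into the terms $\int_0^1F_s(g_j)ds$, which come from jumps of size about $\varepsilon_j$. The $j$-th term will be estimated from the intervals of length at most $h_j$.

**Blocks.** Given $h>0$, go from left to right through the observation intervals $(T_{i-1},T_i]$ of length at most $h$. Gather them into *packets*, closing a packet as soon as its total length reaches $h$.

Cut $(0,1]$ at the right end of every $m$-th packet, and then erase the last cut. The pieces are the *blocks* of level $h$, and their family is $\mathcal B(h)$. If there are fewer than $m$ packets, $\mathcal B(h)$ is empty.

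For a block $B$, let $t_B$ be its left end and $S_{B,l}$ the union of its first $l$ packets. For a function $g$, let $\Pi^g_B$ be the polynomial of degree less than $m$ such that
$$\Pi_B^g(|S_{B,l}|)=\frac{g(X(S_{B,l}))}{|S_{B,l}|},\qquad l=1,\dots,m.$$
Thus $\Pi_B^g(0)$ is an extrapolation to zero duration.

**The estimator.** For $B\in\mathcal B(H)$, let $I_B$ be the set of $i$ with $(T_{i-1},T_i]\subset B$ and $\Delta_i\ge1/(n\log n)$, and let $N_B=\#I_B$. Put $w_i=|B|/N_B$ for $i\in I_B$, and $w_i=0$ if $i$ belongs to no $I_B$. With $U_i=f_0(\Delta X_i)/\Delta_i$, define
$$Q_n=\sum_{B\in\mathcal B(H)}\sum_{i\in I_B}w_i\big[U_i-\Pi_B^{f_0}(\Delta_i)+\Pi_B^{f_0}(0)\big],\qquad D_{n,j}=\sum_{B\in\mathcal B(h_j)}|B|\,\Pi_B^{g_j}(0),$$
$$\widehat{IV}_n=Q_n-\sum_{j=1}^JD_{n,j},\qquad\hat v_n=\frac23\sum_iw_i^2U_i^2.\tag{3}$$
The statistic $Q_n$ is a truncated quadratic variation in which the normalized increments of a block have equal weight. Its polynomial terms remove the part of the bias which depends on the duration, and the $D_{n,j}$ remove the rest. Only finitely many $D_{n,j}$ are nonzero.

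The *power tuning* with exponent $\beta\in(0,1/2)$ is
$$\varepsilon_j=h_j^\beta,\qquad J=\infty,\qquad m=\lceil1/(1-2\beta)\rceil.\tag{4}$$
With this choice the estimator uses neither the law of the durations nor any feature of the jumps.

### 3.1 Main results

**Theorem 1.** *Suppose that A1–A4 hold with $r<r^*$. Put $\bar r=(r/r^*)\vee r'<1$, and use the power tuning with*
$$\frac1{2(2-\bar r)}<\beta<\frac12.$$
*Then, stably in law with respect to $\mathcal F$,*
$$\sqrt n\,(\widehat{IV}_n-IV)\longrightarrow N\Big(0,\ 2\int_0^1\frac{c_s^2}{\lambda(s)}\,ds\Big),\qquad\text{and}\qquad n\hat v_n\xrightarrow{\mathbb P}2\int_0^1\frac{c_s^2}{\lambda(s)}\,ds.\tag{5}$$
*In particular $(\widehat{IV}_n-IV)/\sqrt{\hat v_n}$ converges in law to $N(0,1)$ if $IV>0$ almost surely.*

As usual, the theorem extends to processes which satisfy A1 and A2 after localization.

The variance in (5) is the efficiency bound of the model without jumps. To see this, take $c$ deterministic, continuous and positive, and consider the Gaussian submodel $c_t(1+\vartheta c_t/\lambda(t))$. Its Fisher information at $\vartheta=0$ is asymptotic to $\frac n2\int c^2/\lambda$, and the derivative of $IV$ is $\int c^2/\lambda$. The Cramér–Rao bound is thus $\frac2n\int c^2/\lambda$ to first order.

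The next theorem shows that $r^*$ cannot be improved, and gives the exact rate beyond it.

**Theorem 2.** *Suppose that the sampling scheme satisfies A3. Then, for every $r\in[1,2)$ and all large $n$,*
$$C^{-1}\rho_n\le\inf_{\hat T}\sup_{X\in\mathcal S}\mathbb E|\hat T-IV|\le C\rho_n,$$
*where the infimum is over all estimators based on $(T_i,X_{T_i})_{i\le N}$. The lower bound already holds over the symmetric Lévy processes in $\mathcal S$. In particular the rate $\sqrt n$ is attainable if and only if $r<r^*$.*

*Moreover, let $r\ge r^*$ and $\frac1{2(2-r')}<\beta<\frac12$. The estimator with the power tuning, projected on $[0,A]$, has maximal risk $O(n^{-\mu'})$ for every*
$$\mu'<\mu_\beta:=\frac{\beta(1+\kappa)(2-r)}{1+\kappa-\beta r}.$$

Since $\mu_\beta\to\mu$ as $\beta\to1/2$, the power tuning comes arbitrarily close to the optimal exponent without knowledge of $r$ or $\kappa$.

As $\kappa\to\infty$, short durations disappear, and $r^*\to1$, $\mu\to(2-r)/2$. These are the critical index and the exponent of [12]. As $\kappa\to0$, we have $r^*\to2$. In all cases $\mathbb EN\le Cn$, so the gain does not come from a larger sample.

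## 4 Unbiased estimation under Poisson sampling and on a refined grid

For Poisson sampling $r^*=4/3$, and no extrapolation is needed below this value. Consider the tuning
$$m=1,\qquad\varepsilon_j=n^{-3/8}2^{-3j/4},\qquad J=\big\lfloor\log_2\big(\sqrt n/(\log n)^3\big)\big\rfloor.\tag{6}$$
The estimator reduces to
$$\widehat{IV}_n=\sum_iw_i\frac{f_0(\Delta X_i)}{\Delta_i}-\sum_{j=1}^J\sum_{B\in\mathcal B(h_j)}\frac{|B|}{|S_{B,1}|}\,g_j(X(S_{B,1})).$$
This one estimator is efficient on the whole range where the rate $\sqrt n$ is possible.

**Corollary 1.** *Suppose that A1–A4 hold with $\kappa=1$, $r<4/3$ and $r'<2/3$. Then (5) holds with the tuning (6).*

Poisson times also average out fluctuations of the coefficients, so that A2 can be dropped when the jumps are symmetric. Let $\mathcal S^{\rm sym}$ be the class of all processes satisfying A1 with $G=0$ and $F_t$ symmetric. In this class the volatility and the jump measure may be arbitrarily rough in time. Define
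$$\widetilde{IV}_n=\sum_{i\le N}f_0(\Delta X_i)-\sum_{j=1}^J\frac1{\pi_j}\sum_{i\le N}g_j(\Delta X_i)1_{\{\Delta_i\le h_j\}},\qquad\pi_j=\int_0^{2^{-j}}ye^{-y}dy.$$

**Theorem 3.** *Let the times form a Poisson process of rate $n$, and let $r\in[1,2)$, $r\ne4/3$. The minimax risk over $\mathcal S^{\rm sym}$ is of order*
$$n^{-1/2}\ \text{ if }r<4/3,\qquad(\log n/n)^{(4-2r)/(4-r)}\ \text{ if }r>4/3.$$
*It is attained by $\widetilde{IV}_n$, suitably tuned and projected on $[0,A]$.*

In [2] the truncation function is chosen so that $\int\varphi(u)|u|^{1-\alpha}du=0$. Jumps of different sizes then cancel one another, which requires knowing their relative frequencies. In $\widetilde{IV}_n$, jumps of the *same* size cancel across intervals of different lengths. This is why the Lévy measure can remain unknown.

Finally we return to the regular grid.

**Corollary 2.** *Suppose that A1 and A2 hold, with any $r<2$, and let $0<\eta<1-r/2$. One can add $O(n^{r/2+\eta}\log n)$ deterministic times to the grid $\{i/n\}$ so that (5) holds with $\lambda\equiv1$, for a suitable tuning.*

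## 5 Preliminary results

We call a tuning *admissible* if $m$ and $\theta$ do not depend on $n$ and, for some $\eta>0$ and all large $n$,
$$n^{\eta-1/2}\le\varepsilon_0\le n^{-1/4}\qquad\text{and}\qquad(2mh_j,\varepsilon_j)\text{ is separated for all }j\le J.$$
Then $H/\varepsilon_0^2=1/(nH)\le n^{-\eta}$, so $(2mH,\varepsilon_0)$ is separated too. The tuning (6) is admissible, and so is (4) when $\beta\ge1/4$.

Below, $(g,\varepsilon,\iota)$ stands for $(f_0,\varepsilon_0,1)$ or for $(g_j,\varepsilon_j,0)$. In both cases
$$g(x)=\iota x^2\ \text{ for }|x|\le\varepsilon,\qquad\|g^{(l)}\|_\infty\le C_l\,\varepsilon^{2-l}\quad(l\ge0).\tag{7}$$
We introduce the $\mathcal F_t$-measurable polynomial
$$P_t^g(d)=\sum_{k=1}^m\frac{d^{k-1}}{k!}\,\mathcal L_t^kg(0),\qquad\text{for which}\quad P^g_t(0)=\iota c_t+F_t(g).$$

**Proposition 1.** *Suppose that A1 and A2 hold. Let $t\le t'$, and let $S\subset(t',t+\ell]$ be deterministic, with $|S|=d$ and $(d,\varepsilon)$ separated. Then*
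$$\Big\|\frac{\mathbb E_{t'}g(X(S))}d-P_t^g(d)-\iota(c_{t'}-c_t)\Big\|_1\le C\Big[\varepsilon^{2-r}\Big(\frac d{\varepsilon^2}\Big)^m+\varepsilon^{1-r/2}\sqrt\ell+\varepsilon^{2-r'}+\iota\ell\Big].$$

The next two propositions concern deterministic times which satisfy the following condition, for a fixed constant $K_0$.

**(B)** No gap between consecutive points of $\{T_0,\dots,T_N,1\}$ exceeds $H$, and $N_B\ge nH/K_0$ for all $B\in\mathcal B(H)$.

Under (B), the blocks of level $H$ have lengths in $[mH,4mH]$, and
$$\sum_iw_i=1,\qquad\max_iw_i\le C/n.\tag{8}$$
Put $V(h)=\sum_{B\in\mathcal B(h)}|B|^2$, with $V(h)=1$ if $\mathcal B(h)$ is empty. Put also $\varepsilon_\infty=0$ and
$$M_n=\sum_iw_i\,(U_i-\mathbb E_{T_{i-1}}U_i),\qquad y_n=\varepsilon_0^{4-r}\,n\log n.$$

**Proposition 2.** *Suppose that A1, A2 and (B) hold and that the tuning is admissible. Then $\mathbb EM_n^2\le C(1+y_n)/n$ and*
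$$\|\widehat{IV}_n-IV-M_n\|_1\le C(R_n+R_n'),$$
*where*
$$R_n=\varepsilon_0^{2-r'}+n^{-1/2}(nH)^{-1/2}+\varepsilon_0^{2-r}(nH)^{-m-1}+\varepsilon_J^{2-r}+\sum_{j=1}^J\varepsilon_j^{2-r}\Big(\frac{h_j}{\varepsilon_j^2}\Big)^m,$$
$$R_n'=\sum_{j=1}^J\min\Big\{\varepsilon_j^{2-r},\ \varepsilon_j^{2-r/2}\sqrt{V(h_j)/h_j}\Big\}.$$

**Proposition 3.** *Suppose in addition that $y_n\to0$ and that, for a continuous $\lambda>0$,*
$$\max_{B\in\mathcal B(H)}\Big|\frac{N_B}{n|B|}-\lambda(t_B)\Big|\to0.\tag{9}$$
*Then (5) holds with $M_n$ in place of $\widehat{IV}_n-IV$.*

Assumption A3 enters only through the following lemma, proved in the Appendix.

**Lemma 2.** *Suppose that A3 holds. Then:*

1. *$\mathbb EN\le Cn$, and $\mathbb E\,\#\{i\le N:\Delta_i\le h\}\le Cn(nh)^\kappa$ for all $h>0$.*
2. *$\mathbb EV(h)\le Cn^{-1}(nh)^{-\kappa}$ for all $h\le1/n$.*
3. *For an admissible tuning and a suitable $K_0$, the following holds with probability at least $1-C/n$. Condition (B) is satisfied, and in each block of level $H$ the proportion of intervals shorter than $1/(n\log n)$ is at most $C(\log n)^{-\kappa}$.*

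## 6 Proof of main results

The times are independent of $\mathcal F$, so Propositions 2 and 3 apply conditionally on them. By Lemma 2(2) and Jensen's inequality,
$$\mathbb ER_n'\le C\sum_{j=1}^Jz_j,\qquad z_j:=\min\big\{\varepsilon_j^{2-r},\ \varepsilon_j^{2-r/2}\,2^{j(1+\kappa)/2}\big\}.\tag{10}$$
A minimum is bounded by any weighted geometric mean, hence
$$z_j\le\varepsilon_j^{2-r+sr/2}\,2^{js(1+\kappa)/2}\qquad\text{for all }s\in[0,1].\tag{11}$$

### 6.1 Proof of Theorem 1

With the power tuning, $(nH)^{-m}=n^{-m(1/2-\beta)}\le n^{-1/2}$ and $(h_j/\varepsilon_j^2)^m\le h_j$. Also $4-r\ge2(2-r')$. Therefore
$$\beta>\frac1{2(2-r')}\quad\Longrightarrow\quad R_n=o(n^{-1/2})\ \text{ and }\ y_n\to0.\tag{12}$$
Now take $s=1/(1+\kappa)$ in (11). Since $1-s/2=1/r^*$, we get
$$z_j\le\varepsilon_j^{2-r/r^*}2^{j/2}=n^{-1/2}\,h_j^{\beta(2-r/r^*)-1/2}.$$
The last exponent is positive, so $\mathbb ER'_n=o(n^{-1/2})$. Proposition 2 and Lemma 2(3) give
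$$\widehat{IV}_n-IV=M_n+o_{\mathbb P}(n^{-1/2}).$$

The blocks of level $H$ have lengths at least $n^{\eta-1}$ and tending to zero. Tile them with windows of length $n^{\eta/2-1}$. Then A4 and Lemma 2(3) show that (9) holds in probability.

Every subsequence thus has a further subsequence along which, almost surely, (9) holds and (B) holds eventually. Along it, Proposition 3 applies conditionally on the times. Dominated convergence gives (5). ∎

### 6.2 Proof of Theorem 2: upper bounds

We project $\widehat{IV}_n$ on $[0,A]$, so that the failure of (B) contributes $O(1/n)$ to the risk. When $y_n$ is bounded, Proposition 2 bounds the maximal risk by
$$C\Big(n^{-1/2}+R_n+\sum_jz_j\Big).$$
For $r<r^*$, Section 6.1 shows that this is $O(n^{-1/2})$.

Let $r\ge r^*$. Define $\varepsilon_*$ by
$$\Big(\frac{n\varepsilon_*^2}{\log n}\Big)^{1+\kappa}=\varepsilon_*^{\,r},\qquad\text{so that}\quad\varepsilon_*^{2-r}=\Big(\frac{\log n}n\Big)^\mu.\tag{13}$$
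Let $J$ be the least integer for which $(2mh_J,\varepsilon_*)$ is separated, and put
$$\varepsilon_j=\varepsilon_*2^{\theta(J-j)},\tag{14}$$
where $\theta>1/2$ and $m$ are chosen below. All pairs $(2mh_j,\varepsilon_j)$ with $j\le J$ are then separated, and
$$2^J\asymp\frac{\log n}{n\varepsilon_*^2}=\varepsilon_*^{-r/(1+\kappa)},\qquad n\varepsilon_0^2\asymp2^{(2\theta-1)J}\log n.$$
In particular $2^J$ lies between two positive powers of $n$. For $\theta$ close enough to $1/2$ we thus have $n^{\eta-1/2}\le\varepsilon_0\le n^{-\beta}$, with some $\eta>0$ and $\beta>\frac1{2(2-r')}$. So the tuning is admissible, $y_n\to0$, and the first two terms of $R_n$ are $o(n^{-1/2})$.

Next,
$$z_j\le C\varepsilon_*^{2-r}\,2^{(J-j)[\theta(2-r/2)-(1+\kappa)/2]}.$$
At $\theta=1/2$ the bracket equals $(2-2\kappa-r)/4$, which is negative because $r\ge r^*>2-2\kappa$. We fix $\theta>1/2$ so close to $1/2$ that the bracket stays negative. Then $\sum_jz_j\le C\varepsilon_*^{2-r}$.

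Finally,
$$\varepsilon_j^{2-r}(h_j/\varepsilon_j^2)^m\le\varepsilon_*^{2-r}\,2^{(J-j)[\theta(2-r)-m(2\theta-1)]}.$$
We fix $m$ so large that this bracket is negative and $m\eta\ge1/2$. Then $R_n\le C\rho_n$, and the upper bound is proved.

For the last statement of the theorem, use (12), and use (11) with $s<s_0:=2\mu_\beta/(1+\kappa)$. Here $s_0<1$, because $\mu_\beta<\mu\le1/2$. For such $s$ the right side of (11) decreases geometrically in $j$, so
$$\sum_jz_j\le Cn^{-\beta(2-r+sr/2)}.$$
The exponent $\beta(2-r+sr/2)$ tends to $\mu_\beta$ as $s\uparrow s_0$. ∎

### 6.3 Proof of Theorem 2: lower bound

Let $\mathsf D^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$ be the squared Hellinger distance. It is jointly convex and subadditive over products. It is bounded by the $L^1$ distance and by the $\chi^2$ divergence.

Take two Lévy processes started at $0$, whose increments over a time $h$ have laws $P_h^\pm$. Conditioning on the times shows that the squared distance between the two laws of the data is at most
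$$\Sigma:=\mathbb E\sum_{i\le N}\mathsf D^2(P^+_{\Delta_i},P^-_{\Delta_i}).$$
Suppose that $\Sigma\le1/4$ and that the two Gaussian variances differ by $a$. The total variation distance is then at most $1/2$, and Le Cam's two-point argument bounds the minimax risk below by $a/4$.

For two Brownian motions with variances $1/2$ and $1/2+a$, we have $\Sigma\le Cna^2$. This gives the bound $C^{-1}n^{-1/2}$.

For the other term of $\rho_n$, let $\varepsilon=\varepsilon_*$ be as in (13). Fix $\eta>0$ with $(3+\kappa)\eta<\mu$, and an integer $q\ge2\vee(1/\eta)$. Let $s_1,\dots,s_q$ solve the Vandermonde system
$$\sum_{l=1}^qs_ll^2=\frac12,\qquad\sum_{l=1}^qs_ll^{2k}=0\quad(k=2,\dots,q),$$
and let $s_l^\pm$ be their positive and negative parts. For a small constant $\vartheta\in(0,1]$, put
$$a=\vartheta\varepsilon^{2-r},\qquad F^\pm=\vartheta\varepsilon^{-r}\sum_{l=1}^qs_l^\pm(\delta_{l\varepsilon}+\delta_{-l\varepsilon}).$$
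Let $X^+$ and $X^-$ have the triplets $(0,\frac12,F^+)$ and $(0,\frac12+a,F^-)$. Both belong to $\mathcal S$ when $\vartheta$ is small. Write $\mathcal N^\pm$ for the laws of their Gaussian parts at time $h$, so that $\mathsf D^2(\mathcal N^+,\mathcal N^-)\le Ca^2$. The constants below do not depend on $\vartheta$.

We split the durations at
$$\underline h=\frac{2q^2\varepsilon^2}{\eta\log n}\qquad\text{and}\qquad\bar h=n^\eta\varepsilon^2.$$

*Short intervals, $h\le\underline h$.* A jump occurs with probability at most $p:=hF^\pm(\mathbb R)\le C\vartheta h\varepsilon^{-r}$. Hence
$$\mathsf D^2(P_h^+,P_h^-)\le C\vartheta\,\underline h\,\varepsilon^{-r}+Ca^2.\tag{15}$$

*Intermediate intervals, $\underline h<h\le\bar h$.* Now $p\le Can^\eta$. Two or more jumps occur with probability at most $p^2$. Conditionally on at most one jump, the increment has law
$$(1-p_1)\mathcal N^\pm+p_1\,\mathcal N^\pm*\nu,$$
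where $p_1\le p$ and $\nu$ is a probability on $[-q\varepsilon,q\varepsilon]$. By convexity and the formula for a Gaussian shift, the $\chi^2$ divergence of this law from $\mathcal N^\pm$ is at most $p^2\exp(2q^2\varepsilon^2/h)\le p^2n^\eta$. The triangle inequality gives
$$\mathsf D^2(P_h^+,P_h^-)\le Ca^2n^{3\eta}.\tag{16}$$

*Long intervals, $h>\bar h$.* Let $\phi$ be the $N(0,h/2)$ density. Then $P_h^\pm$ has density $\phi*\nu^\pm_h$, where $\nu_s^\pm$ are the convolution semigroups with triplets $(0,0,F^+)$ and $(0,a,F^-)$. Let $\mathcal K^\pm$ be their generators. Differentiating $s\mapsto\phi*\nu_s^+*\nu^-_{h-s}$ gives
$$\|P_h^+-P_h^-\|_{L^1}\le h\,\|(\mathcal K^+-\mathcal K^-)\phi\|_{L^1}.$$
Here
$$(\mathcal K^+-\mathcal K^-)\phi=\vartheta\varepsilon^{-r}\sum_ls_l\big[\phi(\cdot+l\varepsilon)+\phi(\cdot-l\varepsilon)-2\phi\big]-\frac a2\phi''.$$
By the choice of the $s_l$, all Taylor terms of order at most $2q+1$ cancel. The $L^1$ norm of the remainder is at most $Ca\varepsilon^{2q}\|\phi^{(2q+2)}\|_{L^1}\le Ca\varepsilon^{2q}h^{-q-1}$. Hence
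$$\mathsf D^2(P_h^+,P_h^-)\le Ca(\varepsilon^2/h)^q\le Ca/n.\tag{17}$$

We sum (15)–(17) with Lemma 2(1), and then use (13):
$$\begin{aligned}\Sigma&\le C\vartheta\varepsilon^{-r}(n\underline h)^{1+\kappa}+Ca^2n^{1+3\eta}(n\bar h)^\kappa+Ca\\&\le C\vartheta+C\varepsilon^{2-r}n^{(3+\kappa)\eta}(\log n)^{1+\kappa}+Ca.\end{aligned}$$
The last two terms tend to zero. So $\Sigma\le1/4$ for $\vartheta$ small and $n$ large, and the minimax risk is at least $\frac\vartheta4(\log n/n)^\mu$. ∎

### 6.4 Proof of Corollary 1

Put
$$\Xi_n=\varepsilon_J^{2-r}+\sum_{j=0}^J\big(h_j\varepsilon_j^{-r}+2^j\varepsilon_j^{2-r/2}\big).$$
For $m=\kappa=1$, the definition of $R_n$ and (10) give
$$R_n+\mathbb ER_n'\le C\,\Xi_n+\varepsilon_0^{2-r'}+o(n^{-1/2}).$$
With the tuning (6) we have
$$h_j=n^{-1/2}\varepsilon_j^{4/3},\qquad2^j=n^{-1/2}\varepsilon_j^{-4/3},\qquad\varepsilon_J\asymp n^{-3/4}(\log n)^{9/4}.$$
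Therefore, for $r<4/3$,
$$\Xi_n\le\varepsilon_J^{2-r}+Cn^{-1/2}\big(\varepsilon_0^{4/3-r}+\varepsilon_0^{2/3-r/2}\big)=o(n^{-1/2}).\tag{18}$$
Moreover $\varepsilon_0^{2-r'}=o(n^{-1/2})$ because $r'<2/3$, and $y_n\to0$ because $r<4/3$. We conclude as in Section 6.1. ∎

### 6.5 Proof of Theorem 3

The processes of Section 6.3 belong to $\mathcal S^{\rm sym}$, which proves the lower bound. For the upper bound, we first show that for an admissible tuning with $m=1$ and $J<\infty$ the maximal risk is at most
$$C(n^{-1/2}+\Xi_n).\tag{19}$$

*One interval.* Let
$$\Phi_s(y)=\int[g(y+x)-g(y)-g'(y)\tau(x)]F_s(dx).$$
This function is even, because $g$ is even and $F_s$ is symmetric. By (7) and the elementary bound (21) below, $\|\Phi_s\|_\infty\le C\varepsilon^{2-r}$ and $\|\Phi_s''\|_\infty\le C\varepsilon^{-r}$. Hence
$$|\mathcal L_sg(y)-\mathcal L_sg(0)|\le C\big[(|y|\wedge\varepsilon)+1_{\{|y|>\varepsilon\}}+\varepsilon^{-r}(y^2\wedge\varepsilon^2)\big].$$
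Put
$$\zeta_i(g)=g(\Delta X_i)-\int_{T_{i-1}}^{T_i}\big(\iota c_s+F_s(g)\big)ds.$$
Conditionally on the times, Itô's formula and Lemma 1 give, whenever $(\Delta_i,\varepsilon)$ is separated,
$$\|\mathbb E_{T_{i-1}}\zeta_i(g)\|_1\le C(\Delta_i^{3/2}+\Delta_i^2\varepsilon^{-r}),\qquad\mathbb E\zeta_i(g)^2\le C(\iota\Delta_i^2+\Delta_i\varepsilon^{4-r}).\tag{20}$$

*The first sum.* By Lemma 2(3) we may restrict to $\max_i\Delta_i\le H$, at a cost $O(1/n)$. Split $\sum_i\zeta_i(f_0)$ into its compensator and a martingale. We have $\mathbb E\sum_i\Delta_i^p\le Cn^{1-p}$ and $\mathbb E[1-T_N]\le1/n$. So by (20), $\sum_if_0(\Delta X_i)$ differs from $IV+\int_0^1F_s(f_0)ds$ in $L^1$ by at most
$$C\big(n^{-1/2}+h_0\varepsilon_0^{-r}+\varepsilon_0^{2-r/2}\big).$$

*Level $j\ge1$.* Let $\chi_j(s)$ be the indicator that $s$ lies in an observation interval of length at most $h_j$. For $h_j<s<1-h_j$ we have $\mathbb E\chi_j(s)=\pi_j\asymp4^{-j}$, and for all $s$ we have $\mathbb E\chi_j(s)\le nh_j$. Thus
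$$\int_0^1\big|\pi_j^{-1}\mathbb E\chi_j(s)-1\big|\,ds\le C/n,\qquad\mathbb E\int_0^1\chi_j(s)\,ds\le C\pi_j.$$
The variables $\chi_j(s)$ and $\chi_j(s')$ are independent when $|s-s'|>2h_j$. We condition on $\mathcal F$, bound the variance, and use $|F_s(g_j)|\le C\varepsilon_j^{2-r}$ and $h_j\le\varepsilon_j^2$. This gives
$$\Big\|\int_0^1\Big(\frac{\chi_j(s)}{\pi_j}-1\Big)F_s(g_j)\,ds\Big\|_1\le C\varepsilon_j^{2-r}\Big(\sqrt{\frac{h_j}{\pi_j}}+\frac1n\Big)\le C\,2^j\varepsilon_j^{2-r/2}.$$
By (20),
$$\Big\|\pi_j^{-1}\sum_i\zeta_i(g_j)1_{\{\Delta_i\le h_j\}}\Big\|_1\le C\big(\sqrt{h_j}+h_j\varepsilon_j^{-r}+2^j\varepsilon_j^{2-r/2}\big).$$
Summing over $j$ and using $F_s(f_J)\le C\varepsilon_J^{2-r}$ proves (19).

*Choice of the tuning.* For $r<4/3$ we take (6) and apply (18). For $r>4/3$ we take (13) and (14) with $\kappa=m=1$ and $\theta=3/4$. Then $2^J\asymp\varepsilon_*^{-r/2}$ and
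$$\varepsilon_0\asymp(\log n/n)^{(8-3r)/(16-4r)}.$$
This exponent lies in $(1/4,3/8)$, so the tuning is admissible. Moreover
$$h_j\varepsilon_j^{-r}+2^j\varepsilon_j^{2-r/2}\le C\varepsilon_*^{2-r}\big(2^{(J-j)(1-3r/4)}+2^{(J-j)(1-3r/4)/2}\big).$$
Both series are geometric, so $\Xi_n\le C\varepsilon_*^{2-r}$. ∎

### 6.6 Proof of Corollary 2

Take $\varepsilon_j$ and $m$ as in (4), with $\beta>\frac1{2(2-r')}$. Take $J=O(\log n)$ such that $\varepsilon_J^{2-r}\le1/n$. Then (12) still holds.

Choose $k_n=\lceil n^{r/2+\eta}\rceil$ grid points $t\in[0,1)$, as evenly spaced as possible. After each of them add the times $t+h_1,\dots,t+h_J$. Each refined cell contains exactly two packets of level $h_j$, so $V(h_j)\le C/k_n$. Since $\beta(2-r/2)>1/2$,
$$R_n'\le Ck_n^{-1/2}\sum_jh_j^{\beta(2-r/2)-1/2}\le Cn^{-r/4-\eta/2+1/2-\beta(2-r/2)}.$$
The exponent tends to $-1/2-\eta/2$ as $\beta\to1/2$. So $R_n'=o(n^{-1/2})$ for $\beta$ close to $1/2$.

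A block of level $H$ receives $O((1+k_nH)\log n)=o(nH)$ new points. Hence (B) and (9) hold with $\lambda\equiv1$, and Propositions 2 and 3 apply. ∎

## 7 Proof of the propositions

### 7.1 Proof of Proposition 1

*Bounds on the generator.* Suppose that $\|u^{(l)}\|_\infty\le M\varepsilon^{-l}$ for $l=0,1,2$, and put
$$\psi_y(x)=u(y+x)-u(y)-u'(y)\tau(x).$$
For $|x|\le1$,
$$|\psi_y(x)|\le2M\min\Big(\frac{x^2}{\varepsilon^2},\frac{|x|}\varepsilon\Big),\qquad|\psi_y'(x)|\le\frac{2M}\varepsilon\min\Big(\frac{|x|}\varepsilon,1\Big).$$
For $|x|>1$ both are at most $CM/\varepsilon$. Also $|u(y+x)-u(y)|\le2M\min(1,|x|/\varepsilon)$. Since $r'<1\le r<2$, it follows that
$$\sup_y\|\psi_y\|_{(r)}\le CM\varepsilon^{-r},\qquad\|\mathcal G_su\|_\infty\le CM\varepsilon^{-r'}.\tag{21}$$
Taking $u=g$ and $y=0$ gives in particular
$$\|g\|_{(r)}\le C\varepsilon^{2-r}.\tag{22}$$

Let $u_k=\mathcal L_t^kg$, and write $u_k=(c_t/2)^kg^{(2k)}+v_k$. Then $v_0=0$ and
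$$v_{k+1}=\frac{c_t}2v_k''+\Big(\mathcal L_t-\frac{c_t}2\partial^2\Big)u_k.$$
The operator $\mathcal L_t$ commutes with differentiation. By (7), (21) and induction on $k$,
$$\|v_k^{(l)}\|_\infty\le C\varepsilon^{2-r}\varepsilon^{2-2k-l},\qquad\|u_k^{(l)}\|_\infty\le C\varepsilon^{2-2k-l}.$$
The derivatives of $g$ of order at least three vanish on $[-\varepsilon,\varepsilon]$. Hence, for $0\le k\le m$,
$$\begin{aligned}|u_k''(y)-2\iota1_{\{k=0\}}|&\le C\varepsilon^{-2k}\big(\varepsilon^{2-r}+1_{\{|y|>\varepsilon\}}\big),\\|u_{m+1}(y)|&\le C\varepsilon^{-2m}\big(\varepsilon^{2-r}+1_{\{|y|>\varepsilon\}}\big).\end{aligned}\tag{23}$$

*The expansion.* Put $Y_s=X(S\cap[0,s])$ and $\bar d_s=|S\cap(s,1]|$. Apply Itô's formula, from time $t'$ on, to
$$\sum_{k=0}^m\frac{\bar d_s^{\,k}}{k!}\,u_k(Y_s).$$
This is legitimate because the $u_k$ are $\mathcal F_t$-measurable with bounded derivatives. The drift terms telescope, and $u_0(0)=0$. We obtain
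$$\mathbb E_{t'}g(X(S))=d\,P_t^g(d)+\mathbb E_{t'}\int_S\Big[\frac{\bar d_s^{\,m}}{m!}u_{m+1}(Y_s)+\sum_{k=0}^m\frac{\bar d_s^{\,k}}{k!}\,e_k(s)\Big]ds,\tag{24}$$
where $e_k(s)=(\mathcal L_s+\mathcal G_s-\mathcal L_t)u_k(Y_s)$.

By Lemma 1, $\mathbb P(|Y_s|>\varepsilon)\le C\varepsilon^{2-r}$. So (23) gives
$$\|u_{m+1}(Y_s)\|_1\le C\varepsilon^{2-r-2m}.$$
By (21) and (23), $|e_k(s)-\iota1_{\{k=0\}}(c_s-c_t)|$ is at most
$$C\varepsilon^{-2k}\Big[\varepsilon|b_s-b_t|+|c_s-c_t|\big(\varepsilon^{2-r}+1_{\{|Y_s|>\varepsilon\}}\big)+\varepsilon^{2-r}\|F_s-F_t\|^*+\varepsilon^{2-r'}\Big].$$
By A2 and the Cauchy–Schwarz inequality, this has expectation at most $C\varepsilon^{-2k}(\varepsilon^{1-r/2}\sqrt\ell+\varepsilon^{2-r'})$. Finally, A2 gives
$$|\mathbb E_{t'}[c_s-c_t]-(c_{t'}-c_t)|\le A\ell.$$
We insert these bounds in (24), divide by $d$, and use $\bar d_s\le d\le\varepsilon^2$. ∎

### 7.2 Proof of Proposition 2

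In a block $B$ of level $h$, the nodes $d_l=|S_{B,l}|$ lie in $[h,2mh]$ and are at least $h$ apart. Their Lagrange basis polynomials $\Lambda_l$ therefore satisfy
$$|\Lambda_l|+h|\Lambda_l'|\le C\quad\text{on }[0,2mh].\tag{25}$$

*Step 1: the corrections.* Fix $j\ge1$, and write $g,\varepsilon,h,V$ for $g_j,\varepsilon_j,h_j,V(h_j)$. We claim that
$$\Big\|D_{n,j}-\int_0^1F_s(g)\,ds\Big\|_1\le C\Big[\min\big\{\varepsilon^{2-r},\varepsilon^{2-r/2}\sqrt{V/h}\big\}+\varepsilon^{2-r}\Big(\frac h{\varepsilon^2}\Big)^m+\varepsilon^{2-r'}\Big].\tag{26}$$
We have $|g(x)|\le C\varepsilon^21_{\{|x|>\varepsilon\}}$. Lemma 1 and (25) thus give
$$\mathbb E|\Pi_B^g(0)|\le C\varepsilon^{2-r},\qquad\mathbb E\,\Pi_B^g(0)^2\le C\varepsilon^{4-r}/h.$$
By the first bound and (22), the left side of (26) is at most $C\varepsilon^{2-r}$. This proves (26) when there is no block, since then $V=1$ and $h\le\varepsilon^2$.

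Otherwise we split the error into three terms, and use $\sum_B|B|^{3/2}\le\sqrt V$.

- The sum $\sum_B|B|\,(\Pi^g_B(0)-\mathbb E_{t_B}\Pi^g_B(0))$ has orthogonal terms. Its $L^2$ norm is at most $C\varepsilon^{2-r/2}\sqrt{V/h}$.
- Interpolation reproduces $P^g_{t_B}$, so $\sum_l\Lambda_l(0)P^g_{t_B}(d_l)=F_{t_B}(g)$. By Proposition 1 with $t=t'=t_B$ and $\ell=|B|$, the sum $\sum_B|B|\,(\mathbb E_{t_B}\Pi_B^g(0)-F_{t_B}(g))$ has $L^1$ norm at most $C[\varepsilon^{2-r}(h/\varepsilon^2)^m+\varepsilon^{1-r/2}\sqrt V+\varepsilon^{2-r'}]$.
- By A2 and (22), $\sum_B\int_B(F_{t_B}(g)-F_s(g))\,ds$ has $L^1$ norm at most $C\varepsilon^{2-r}\sqrt V$.

Since $\varepsilon^{2-r}\le\varepsilon^{1-r/2}\le\varepsilon^{2-r/2}/\sqrt h$, the claim (26) follows.

*Step 2: the statistic $Q_n$.* Lemma 1(2) gives $\mathbb EU_i^2\le C(1+y_n)$ whenever $w_i>0$. With (8), this proves the bound on $\mathbb EM_n^2$.

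For $B\in\mathcal B(H)$ put
$$Y_{B,l}=\frac{f_0(X(S_{B,l}))}{d_l},\qquad\omega_{B,l}=\frac1{N_B}\sum_{i\in I_B}\big(\Lambda_l(\Delta_i)-\Lambda_l(0)\big).$$
Then
$$Q_n=\sum_iw_iU_i-\sum_B|B|\sum_l\omega_{B,l}Y_{B,l}.$$
By (B) and (25),
$$\frac1{N_B}\sum_{i\in I_B}\frac{\Delta_i}H\le\frac C{nH},\qquad|\omega_{B,l}|\le\frac C{nH}.\tag{27}$$
For the polynomial $P=P_{t_B}^{f_0}$ we have the exact identity
$$\frac1{N_B}\sum_{i\in I_B}P(\Delta_i)-\sum_l\omega_{B,l}P(d_l)=P(0)=c_{t_B}+F_{t_B}(f_0).$$
Apply Proposition 1 with $t=t_B$ and $\ell=|B|\le C\varepsilon_0^2$. Take $t'=T_{i-1}$ for $U_i$, and $t'=t_B$ for $Y_{B,l}$. This yields
$$Q_n=M_n-M_n'+\sum_iw_ic_{T_{i-1}}+\sum_B|B|F_{t_B}(f_0)+\mathcal E_n,$$
where $M_n'=\sum_B|B|\sum_l\omega_{B,l}(Y_{B,l}-\mathbb E_{t_B}Y_{B,l})$. By (27), $H/\varepsilon_0^2=1/(nH)$ and $r'\ge r/2$,
$$\|\mathcal E_n\|_1\le C\big[\varepsilon_0^{2-r}(nH)^{-m-1}+\varepsilon_0^{2-r'}\big].$$
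By orthogonality, Lemma 1(2) and (27),
$$\mathbb EM_n'^2\le\frac{CH}{(nH)^2}\Big(1+\frac{\varepsilon_0^{4-r}}H\Big)\le C\big[n^{-1}(nH)^{-1}+\varepsilon_0^{4-r}\big].$$

Next put $\eta_B=\sum_{i\in I_B}w_ic_{T_{i-1}}-\int_Bc_s\,ds$. It is unchanged if $c$ is replaced by $c-c_{t_B}$. So A2 gives $|\mathbb E_{t_B}\eta_B|\le C|B|^2$ and $\mathbb E\eta_B^2\le C|B|^3$. Consequently
$$\Big\|\sum_iw_ic_{T_{i-1}}-IV\Big\|_1\le CH\le C\varepsilon_0^2.$$
By A2 and (22), $\sum_B|B|F_{t_B}(f_0)$ differs from $\int_0^1F_s(f_0)ds$ in $L^1$ by at most $C\varepsilon_0^{2-r}\sqrt H\le C\varepsilon_0^{2-r'}$. Altogether,
$$\Big\|Q_n-M_n-IV-\int_0^1F_s(f_0)\,ds\Big\|_1\le CR_n.\tag{28}$$

*Step 3: conclusion.* For finite $k$ we have $f_0-\sum_{j=1}^kg_j=f_k$ and $0\le F_s(f_k)\le C\varepsilon_k^{2-r}$. Also $\sum_j\varepsilon_j^{2-r'}\le C\varepsilon_0^{2-r'}$. It remains to sum (26) over $j$ and add (28), letting $k\to\infty$ if $J=\infty$. ∎

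### 7.3 Proof of Proposition 3

Let $\Delta W_i=W_{T_i}-W_{T_{i-1}}$ and $\bar U_i=c_{T_{i-1}}(\Delta W_i)^2/\Delta_i$. Since $|\sqrt x-\sqrt y|^4\le|x-y|^2$, Burkholder's inequality and A2 give
$$\mathbb E\Big|\int_{T_{i-1}}^{T_i}\big(\sqrt{c_s}-\sqrt{c_{T_{i-1}}}\big)dW_s\Big|^4\le C\Delta_i^3.$$
Together with Lemma 1(2) and $y_n\to0$, this shows that
$$\max_{i:\,w_i>0}\|U_i-\bar U_i\|_2\to0.\tag{29}$$
Put $\chi_i=\sqrt n\,w_i(\bar U_i-c_{T_{i-1}})$. By orthogonality, (8) and (29), $\sqrt nM_n-\sum_i\chi_i\to0$ in $L^2$.

The $\chi_i$ are martingale differences. By (9), $nw_i=1/\lambda(T_{i-1})+o(1)$ uniformly over $w_i>0$. With A2 and (8) we get, for every $t$,
$$\sum_{T_i\le t}\mathbb E_{T_{i-1}}\chi_i^2=2\sum_{T_i\le t}nw_i^2c_{T_{i-1}}^2\xrightarrow{\mathbb P}2\int_0^t\frac{c_s^2}{\lambda(s)}\,ds,\qquad\sum_i\mathbb E_{T_{i-1}}\chi_i^4\le\frac Cn.$$
By symmetry, $\mathbb E_{T_{i-1}}[\chi_i\Delta W_i]=0$. Since $\chi_i$ is a stochastic integral with respect to $W$, it is also conditionally uncorrelated with the increment of any bounded martingale orthogonal to $W$. These are the hypotheses of Jacod's stable limit theorem [11, Theorem 2.2.15]. It gives the stable convergence of $\sum_i\chi_i$ to the mixed normal law in (5).

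Finally, (8) and (29) allow us to replace $U_i$ by $\bar U_i$ in $n\hat v_n$. We have $\mathbb E_{T_{i-1}}\bar U_i^2=3c_{T_{i-1}}^2$, and the centred sum has variance at most $Cn^2\sum_iw_i^4\le C/n$. Hence $n\hat v_n$ has the stated limit. ∎

## A Appendix

### A.1 Proof of Lemma 1

The measure $F_s+G_s$ integrates $|x|^r\wedge1$ to at most $A$. Split $R=X(S)-Z$ into three parts:

- the jumps larger than $\varepsilon$, which occur with probability at most $Ad\varepsilon^{-r}$;
- the compensated smaller jumps, whose variance is at most $Ad\varepsilon^{2-r}$;
- a drift, bounded by $Cd\varepsilon^{1-r}$.

Put $\bar R=|R|\wedge\varepsilon$. Since $d\varepsilon^{-r}\le1$, we obtain
$$\mathbb E\bar R^2\le Cd\varepsilon^{2-r},\qquad\mathbb E\bar R^4\le Cd\varepsilon^{4-r}=Cd^2y.$$
Put $z=\varepsilon^2/(16Ad)\ge\log(1/\varepsilon)$. The exponential inequality for continuous martingales gives
$$\mathbb P(|Z|>\varepsilon/2)\le2e^{-2z}\le2\varepsilon/z\le Cd\varepsilon^{-r}.$$
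Point 1 follows, by Markov's inequality for $\bar R$ and by $\mathbb EZ^2\le Ad$.

For point 2, let $f(x)=x^2\varphi(x/\varepsilon)$. We use Taylor's formula when $|R|\le\varepsilon$, and $|f|\le4\varepsilon^2$ otherwise. This gives
$$|f(Z+R)-Z^2|\le C\big(|Z|\bar R+\bar R^2\big)+Z^21_{\{|Z|>\varepsilon\}}.$$
We square and apply the Cauchy–Schwarz inequality, with $\mathbb EZ^{2p}\le C_pd^p$. The result is at most $Cd^2(\sqrt y+y+\sqrt{d\varepsilon^{-r}})$. Finally $d\varepsilon^{-r}\le y$, because $d\le\varepsilon^2$. ∎

### A.2 Proof of Lemma 2

*Point 1.* The event $\{i\le N+1\}=\{T_{i-1}\le1\}$ belongs to $\mathcal H_{i-1}$. By A3, $\mathbb E[\xi_i\wedge1\mid\mathcal H_{i-1}]\ge1/C$. Since $\sum_{i\le N+1}(\xi_i\wedge1)\le n+1$, we get $\mathbb E[N+1]\le Cn$. For $nh\le1$, the second bound follows by conditioning each term on $\mathcal H_{i-1}$. For $nh>1$, it follows from the first.

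*Point 2.* Let $x_0=(2K^2)^{-1/\kappa}$, and call $i$ a *success* if $x_0h<\Delta_i\le h$. By A3, this has conditional probability at least $p=(nh)^\kappa/(2K)$.

Cut $(0,1]$ into pieces $\Gamma$ at the right ends of the successful intervals. A packet, complete or not, contains at most $2/x_0$ successes. So each block meets a bounded number of pieces, and
$$V(h)\le C\sum_B\sum_\Gamma|B\cap\Gamma|^2\le C\sum_\Gamma|\Gamma|^2.$$
If there is no block, the same argument applies to $(0,1]$ itself. Moreover
$$\sum_\Gamma|\Gamma|^2\le2\sum_{i\le N+1}\Delta_i\Big(\Delta_i+\sum_{k>i}\Delta_k1_{\{\text{no success among }i+1,\dots,k-1\}}\Big).$$
Given $\mathcal H_i$, the inner sum has expectation at most
$$\frac{K_1}n\sum_{k>i}(1-p)^{k-i-1}=\frac{K_1}{np}.$$
With point 1, we obtain $\mathbb EV(h)\le C/(np)$.

*Point 3.* Let $k=\lfloor nH/(4K_1)\rfloor\ge n^\eta/C$, and call *run* a set of $k$ consecutive indices in $\{1,\dots,n^2\}$. We use point 1, the inequalities of Markov and Burkholder with high moments, and a union bound. With probability at least $1-C/n$:

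- $N+1\le n^2$, and $\xi_i\le nH$ for all $i\le n^2$;
- on every run, $\sum\xi_i\le2K_1k\le nH/2$;
- every run contains at most $2Kk(\log n)^{-\kappa}$ indices with $\xi_i<1/\log n$.

On this event no gap exceeds $H$. The observation intervals in a block of level $H$ have total length at least $H$, so their number $k'$ exceeds $k$. They can be covered by at most $2k'/k$ runs. The proportion of those shorter than $1/(n\log n)$ is therefore at most $4K(\log n)^{-\kappa}$. In particular $N_B\ge k/2$ for large $n$, which gives (B). ∎
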